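\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Generalised hyperbolicity of curve-integrable space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point at which a space-time metric fails to be Lipschitz need not obstruct the propagation of test fields. Clarke conjectured in 1998 that the wave equation remains uniquely solvable near such a point if the connection and the curvature are uniformly integrable along an open family of timelike curves. We prove this conjecture, under weaker assumptions, and show that neither integrability exponent can be lowered. The proof uses a position dependent Lorentz frame in which the connection is bounded. Our counterexample for the curvature exponent has no causal bubbles, which answers a question of Chru\'sciel and Grant. It also gives non-uniqueness for a forced quasilinear wave equation at every Sobolev regularity below the Smith--Tataru exponents in two and three space dimensions.
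\end{abstract}

\maketitle

\section{Introduction}

Singularities in general relativity are usually detected with test particles: a space-time is singular if geodesics cannot be continued. Several models of physical interest, such as thin shells, impulsive waves and shell crossings, have metrics too rough for the classical theory of geodesics, although fields may still pass through them. Clarke \cite{Clarke} therefore proposed to use test fields instead. He calls a point \emph{inessential} if it has a neighbourhood in which the Cauchy problem for the wave equation $\Box_g u=0$ is uniquely solvable. This property is known as generalised hyperbolicity.

For a simple example, let $\eta$ be the Minkowski metric, let $F$ be a $C^1$-diffeomorphism, and consider
\begin{equation}\label{flat}
g=\eta_{ab}\,dF^a\,dF^b .
\end{equation}
The components of $g$ may be merely continuous. Nevertheless the wave equation is well posed in the energy space, because $F$ carries it to the free equation. One therefore expects a useful criterion to involve the curvature, and not just the regularity of the components.

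Criteria of the latter kind are well developed. For Lipschitz metrics the problem is well posed in $H^1$ (see \cite{SV1} and the references there). For log-Lipschitz metrics Colombini and M\'etivier \cite{CM} proved local uniqueness, and existence with a loss of derivatives. For H\"older coefficients depending only on time, existence can fail \cite{CDS}, and so can uniqueness if a potential is added \cite{CJS}. There are also results for string-like singularities \cite{SV2} and in Colombeau algebras \cite{GMS}. Chru\'sciel and Grant \cite{CG} found that below Lipschitz regularity a light cone may fill an open set, a so-called bubble. They asked whether the absence of bubbles restores well-posedness.

Clarke's own criterion concerns continuous metrics in the Geroch--Traschen class \cite{GT}. Let $\Gamma$ denote the Christoffel symbols and $R$ the Riemann tensor. His main assumption is that
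\begin{equation}\label{curve}
\int_0^a \big(|\Gamma|^\alpha+|R|^\beta\big)(\gamma(h))\,dh\longrightarrow 0\qquad (a\to0),
\end{equation}
uniformly over all curves $\gamma$ with tangent in some open set of timelike vectors. He treated $(\alpha,\beta)=(2,1)$ and conjectured that $(\alpha,\beta)=(1,1)$ is enough \cite[Section 2]{Clarke}. We prove this conjecture (Theorem \ref{thm1}) and show that both exponents are optimal. If $\beta<1$, uniqueness can fail however large $\alpha$ is, even in a space-time without bubbles (Theorem \ref{thm2}). If $\alpha<1$, the energy inequality can fail for a flat metric (Theorem \ref{thm3}).

Like Clarke, we base the energy estimate on a timelike vector field with bounded covariant derivative. He obtains it from the geodesics of a mollified connection, and needs $\alpha=2$ to bound the curvature of that connection along each geodesic. We instead transport a whole frame along straight lines, that is, we use the classical radial gauge (see e.g.\ \cite{Uh}). The transport equation is linear, so the quadratic mollification error only has to be small in $L^1$ of space-time. The result is a representation like \eqref{flat}, with the closed forms $dF^a$ replaced by forms with bounded exterior derivative. This property survives mollification.

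The counterexample to uniqueness is concentrated near a null ray. Its shape becomes stationary after a dilation and a Lorentz boost whose rapidity diverges at the singular point. As in the scenario of Jia and \v{S}ver\'ak \cite{JS}, non-uniqueness then comes from a growing self-similar mode. We prescribe the mode and solve for the metric. This is possible except on two hypersurfaces, where a compatibility condition appears. We satisfy it by adding fast transverse oscillations, in the manner of Nash \cite{Nash}.

\medskip
\noindent{\it Plan of the article:} Section \ref{results} contains the precise statements. In Section \ref{basic} we solve the wave equation when a suitable Lorentz frame is given, and in Section \ref{transport} we construct such a frame. The self-similar mode is built in Section \ref{profile} and used in Section \ref{second} to prove Theorem \ref{thm2}, apart from the causal properties, which are checked in Appendix \ref{causal}. Theorem \ref{thm3} is proved in Appendix \ref{flatapp}, and the corollaries in Appendix \ref{corapp}.

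\section{Main results and their consequences}\label{results}

Let $d\ge2$. We write $z=(t,\bx)=(z^0,\dots,z^d)\in\R^{1+d}$ and $\eta=-dt^2+|d\bx|^2$, and we denote the full gradient by $\partial$. For a continuous Lorentzian metric $g\in H^1_{\rm loc}$ let $\Gamma_\mu$ be the matrix with entries $\Gamma^a_{\mu b}$. Then
\[
R_{\mu\nu}=\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]
\]
is a matrix-valued distribution, and $R=(R_{\mu\nu})$ is the full Riemann tensor. For $\alpha,\beta>0$ we consider the following class of metrics.

\begin{hypothesis}[H$(\alpha,\beta)$]
The Lorentzian metric $g$ is continuous on a bounded open neighbourhood $U$ of a point $p$, and
\begin{enumerate}[\rm i)]
\item $g\in H^1(U)$ and $R\in L^1(U)$;
\item there are a non-empty open set $\cC\subset\R^{1+d}$ and a function $m$, with $m(a)\to0$ as $a\to0$, such that for almost every $(z,w)\in U\times\cC$
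\[
\int_0^a\big(|\Gamma|^\alpha+|R|^\beta\big)(z+hw)\,dh\le m(a)
\]
whenever the segment of integration lies in $U$.
\end{enumerate}
\end{hypothesis}

The hypothesis is preserved by affine changes of coordinates, so we always take $p=0$ and $g(0)=\eta$. We set
\[
A^{\mu\nu}=\sqrt{|\det g|}\,g^{\mu\nu},\qquad
P_gu=\partial_\mu(A^{\mu\nu}\partial_\nu u)=\sqrt{|\det g|}\,\Box_gu ,
\]
and work in the truncated cones
\[
\Omega_T=\{|t|<T,\ |\bx|<4T-2t\},\qquad S_t=\{t\}\times\{|\bx|<4T-2t\}.
\]
The Cauchy data on $S_{-T}$ are $u_0=u$ and $u_1=-A^{0\nu}\partial_\nu u$. A \emph{finite energy solution} of $P_gu=f$ with these data is a function $u\in H^1(\Omega_T)$ with trace $u_0$ on $S_{-T}$ such that
\begin{equation}\label{weak}
\int_{\Omega_T}\big(A^{\mu\nu}\partial_\mu u\,\partial_\nu\psi+f\psi\big)\,dz=\int_{S_{-T}}u_1\psi\,d\bx
\end{equation}
for all $\psi\in H^1(\Omega_T)$ that vanish near the top and the lateral boundary.

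\begin{theorem}\label{thm1}
Assume {\rm H}$(1,1)$ and let $T>0$ be sufficiently small. Then for all $u_0\in H^1(S_{-T})$, $u_1\in L^2(S_{-T})$ and $f\in L^2(\Omega_T)$ there is exactly one finite energy solution. For almost every $t\in(-T,T)$ it satisfies
\begin{equation}\label{energy}
\|u\|_{L^2(S_t)}+\|\partial u\|_{L^2(S_t)}\le C\big(\|u_0\|_{H^1}+\|u_1\|_{L^2}+\|f\|_{L^2}\big),
\end{equation}
with $C$ independent of $t$ and of the data.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains Clarke's conjecture. In addition to continuity and condition {\rm i)}, he assumes \eqref{curve} for all curves with tangent in $\cC$, that these curves are timelike, and that $g$ is $C^1$ outside the causal future of $p$. We use only straight segments, of any causal character, and need no further regularity near the initial surface.
\end{remark}

The next two theorems show that the exponents cannot be lowered. We define the sets $I^\pm(q)$ by piecewise $C^1$ timelike curves and the sets $J^\pm(q)$ by Lipschitz causal curves. A space-time has \emph{no bubbles} if $J^\pm(q)\subset\overline{I^\pm(q)}$ for every $q$.

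\begin{theorem}\label{thm2}
Let $k\ge2$. There are $T_0>0$, a continuous Lorentzian metric $g$ on $\cM=(-T_0,T_0)\times\R^d$ and a function $u\in C^k(\cM)$ with the following properties.
\begin{enumerate}[\rm i)]
\item The metric equals $\eta$ for $t\le0$, is locally $C^{1,1}$ away from the origin $p$, and has modulus of continuity $O(r\log^2r)$ as $r\to0$.
\item Hypothesis {\rm H}$(\alpha,\beta)$ holds for all $\alpha<\infty$ and all $\beta<1$. The set $\cC$ consists of timelike vectors, and \eqref{curve} holds uniformly over all curves with tangent in $\cC$.
\item The slices $t={\rm const}$ are Cauchy surfaces, there are no bubbles, and $J^+(p)=\{t\ge|\bx|\}$.
\item $\Box_gu=0$ and $\supp u=\{t\ge|\bx|\}$.
\end{enumerate}
In particular, the Cauchy problem with zero data has a non-zero solution in $\Omega_T$ for every $T<T_0$.
\end{theorem}

\begin{theorem}\label{thm3}
There is a metric with $R=0$, smooth away from $p$, which satisfies {\rm H}$(\alpha,\beta)$ for all $\alpha<1$ and all $\beta$, and for which \eqref{energy} fails for every small $T$.
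\end{theorem}

Theorem \ref{thm2} answers the question of Chru\'sciel and Grant in the negative. After reversing time, existence fails as well.

\begin{corollary}\label{cor1}
Let $\check g$ be the time reflection of the metric of Theorem \ref{thm2}, and let $T<T_0$. There is $u_1\in C_0^\infty(S_{-T})$ such that $\Box_{\check g}\phi=0$ has no finite energy solution in $\Omega_T$ with data $(0,u_1)$.
\end{corollary}

The construction also has a nonlinear consequence. Write $\Box=\Box_\eta$ and $\partial_s=(\partial_t-\partial_1)/\sqrt2$.

\begin{corollary}\label{cor2}
There are $T_0>0$ and functions $f,U_+,U_-$ on $(-T_0,T_0)\times\R^d$, all vanishing for $t\le0$, such that $U_\pm$ are continuous, differ in every neighbourhood of the origin, and solve
\begin{equation}\label{quasi}
\Box U+\partial_s(U\partial_sU)=f .
\end{equation}
Moreover, $U_\pm\in C^0_tH^r\cap C^1_tH^{r-1}$ and $f\in C^0_tH^{r-1}$ for every $r<(d+5)/4$.
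\end{corollary}

\begin{remark}
The exponent $(d+5)/4$ equals $7/4$ for $d=2$ and $2$ for $d=3$. Above these values Smith and Tataru \cite{ST} proved local well-posedness for a class of quasilinear equations which includes \eqref{quasi} with $f=0$. For $d=3$, Lindblad \cite{Li} showed that existence can fail at their exponent. Corollary \ref{cor2} concerns uniqueness instead. It uses the force $f$, and we make no claim about the unforced equation.
\end{remark}

\section{The wave equation in a Lorentz frame}\label{basic}

We first show that only the exterior derivative of an orthonormal coframe matters for the Cauchy problem.

\begin{proposition}\label{frameprop}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose that $g=\eta_{ab}\theta^a\theta^b$ almost everywhere near $0$, where the $\theta^a$ are measurable one-forms with
\begin{equation}\label{frame}
|\theta^a-dz^a|\le\varepsilon_0,\qquad d\theta^a\in L^\infty .
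\end{equation}
Then the conclusion of Theorem \ref{thm1} holds.
\end{proposition}

\begin{proof}
Replace $\theta^a$ by $dz^a+\chi(\theta^a-dz^a)$, where $\chi$ is a cut-off function equal to one near $0$. Then \eqref{frame} holds on $\R^{1+d}$, and $g$ is unchanged on $\Omega_T$ for small $T$. Let $\theta^a_\delta$ be the mollification of $\theta^a$ at scale $\delta$, and put $g_\delta=\eta_{ab}\theta_\delta^a\theta_\delta^b$. The bounds \eqref{frame} hold uniformly in $\delta$, and $g_\delta\to g$ boundedly almost everywhere. For small $\varepsilon_0$ the slices $t={\rm const}$ are uniformly spacelike for $g_\delta$, and the coordinate speed of light is at most $3/2$.

The frame $(e_a)$ dual to $(\theta_\delta^a)$ is $g_\delta$-orthonormal, and $\theta^c_\delta([e_a,e_b])=-d\theta^c_\delta(e_a,e_b)$. By the Koszul formula, $\nabla e_0$ is bounded uniformly in $\delta$. Hence, for smooth $\phi$ with spatially compact support, the current
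\[
J=(e_0\phi)\nabla\phi-\tfrac12g_\delta(\nabla\phi,\nabla\phi)\,e_0
\]
satisfies $|\dv_{g_\delta}J|\le C(|P_{g_\delta}\phi||\partial\phi|+|\partial\phi|^2)$. Up to sign, its flux through a time slice is comparable to $\|\partial\phi(t)\|_2^2$. With $E(t)=\|\phi(t)\|_2+\|\partial\phi(t)\|_2$, Gronwall's inequality gives
\begin{equation}\label{smoothenergy}
E(t)\le C\big(E(t')+\|P_{g_\delta}\phi\|_{L^2(\{|t|<2T\})}\big),\qquad |t|,|t'|\le2T,
\end{equation}
uniformly in $\delta$.

\emph{Existence.} Extend $u_0,u_1,f$ boundedly to compactly supported functions, mollify them, and solve the smooth Cauchy problem for $g_\delta$. By \eqref{smoothenergy}, a subsequence of the solutions converges weakly in $H^1(\Omega_T)$ to a function $u$ satisfying \eqref{energy}. Its trace is $u_0$. Since $A_\delta\partial\psi\to A\partial\psi$ in $L^2$, the identity \eqref{weak} passes to the limit.

\emph{Uniqueness.} Let $u$ be a finite energy solution with $u_0=u_1=f=0$, and let $F\in C_0^\infty(\Omega_T)$. Solving backwards with zero data at $t=T$ and taking a weak limit, we obtain $\psi\in H^1(\{|t|<2T\})$ with $P_g\psi=F$. Because the speed of light is less than $2$, there is $c>0$ such that
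\[
\supp\psi\subset\{t\le T-c,\ |\bx|+2t\le4T-c\}.
\]
So $\psi$ is admissible in \eqref{weak}, and $\int A^{\mu\nu}\partial_\mu u\,\partial_\nu\psi=0$. Now multiply $u$ by a cut-off function which equals one near $\supp\psi$ and vanishes near the top and the lateral boundary of $\Omega_T$. As $u_0=0$, the extension of this product by zero lies in $H^1(\R^{1+d})$. Testing $P_g\psi=F$ with it shows that the same integral equals $-\int Fu$. Since $F$ was arbitrary, $u=0$.
\end{proof}

\section{Parallel transport and proof of Theorem \ref{thm1}}\label{transport}

\begin{lemma}\label{gauge}
Assume {\rm H}$(1,1)$ and let $\varepsilon>0$. There are a ball $B$ centred at $0$ and a matrix function $\Lambda\in H^1(B)$ such that $|\Lambda-1|\le\varepsilon$ and $(\partial_\mu+\Gamma_\mu)\Lambda\in L^\infty(B)$ for all $\mu$.
\end{lemma}

\begin{proof}
We may assume that $\cC$ is bounded. Fix $w_0\in\cC$ and a small $a>0$. Let $B$ and $B'$ be balls of equal radius centred at $0$ and $-aw_0$. We take them so small that their convex hull $K$ is relatively compact in $U$, and that $(z-q)/a\in\cC$ for all $z\in B$, $q\in B'$.

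Let a superscript $\delta$ denote mollification. For small $\delta$ and \emph{all} $z\in B$, $q\in B'$ we have
\begin{equation}\label{lines}
|z-q|\int_0^1\big(|\Gamma^\delta|+|R^\delta|\big)(q+h(z-q))\,dh\le Cm(a),
\end{equation}
with $C$ independent of $a$ and $\delta$. For almost every direction this follows by averaging the hypothesis over parallel segments, and for the remaining directions by continuity.

The curvature of the smooth connection $\Gamma^\delta$ is
\[
F^\delta_{\mu\nu}=R^\delta_{\mu\nu}+E^\delta_{\mu\nu},\qquad
E^\delta_{\mu\nu}=[\Gamma^\delta_\mu,\Gamma^\delta_\nu]-[\Gamma_\mu,\Gamma_\nu]^\delta .
\]
Since $\Gamma\in L^2_{\rm loc}$, we have $E^\delta\to0$ in $L^1(K)$. Integrating first in $z$ if $h\ge\frac12$, and first in $q$ otherwise, we find
\[
\int_{B'}\int_B\int_0^1|E^\delta(q+h(z-q))|\,dh\,dz\,dq\le2^{1+d}|B|\,\|E^\delta\|_{L^1(K)} .
\]
We can therefore choose points $q=q_\delta\in B'$ such that
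\[
e_\delta(z):=\int_0^1|E^\delta(q+h(z-q))|\,dh\longrightarrow0\quad\text{in }L^1(B).
\]

Let $\Lambda_\delta$ be the parallel transport from $q$ along straight lines, defined on $K$ by
\[
(z-q)^\mu(\partial_\mu+\Gamma^\delta_\mu)\Lambda_\delta=0,\qquad\Lambda_\delta(q)=1 .
\]
By \eqref{lines}, $|\Lambda_\delta^{\pm1}-1|\le e^{Cm(a)}-1$ on all segments from $q$ to $B$. We choose $a$ so that this is at most $\varepsilon$. The connection $\omega_\mu=\Lambda_\delta^{-1}(\partial_\mu+\Gamma^\delta_\mu)\Lambda_\delta$ has curvature $\Lambda_\delta^{-1}F^\delta\Lambda_\delta$ and satisfies $(z-q)^\mu\omega_\mu=0$. Contracting its curvature with $(z-q)^\mu$ gives
\[
(z-q)^\mu\partial_\mu\omega_\nu+\omega_\nu=(z-q)^\mu\Lambda_\delta^{-1}F^\delta_{\mu\nu}\Lambda_\delta ,
\]
and hence
\[
\omega_\nu(z)=\int_0^1h\,(z-q)^\mu\big(\Lambda_\delta^{-1}F^\delta_{\mu\nu}\Lambda_\delta\big)(q+h(z-q))\,dh .
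\]
Together with \eqref{lines} this yields
\begin{equation}\label{almost}
|(\partial_\mu+\Gamma^\delta_\mu)\Lambda_\delta|\le C(1+e_\delta)\quad\text{on }B.
\end{equation}

Along a subsequence, $\Lambda_\delta$ converges weak-$*$ in $L^\infty(B)$ to some $\Lambda$ with $|\Lambda-1|\le\varepsilon$. As $\Gamma^\delta\to\Gamma$ in $L^2(B)$, the matrices $(\partial_\mu+\Gamma^\delta_\mu)\Lambda_\delta$ converge to $(\partial_\mu+\Gamma_\mu)\Lambda$ in distributions. The limit is bounded by \eqref{almost}. In particular $\partial\Lambda\in L^2(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\Lambda$ from Lemma \ref{gauge} with $\varepsilon$ small, and shrink $B$ so that $|g-\eta|\le\varepsilon$ on $B$. Put $D_\mu=(\partial_\mu+\Gamma_\mu)\Lambda$ and $G=\Lambda^{\rm T}g\Lambda$. The product rule in $H^1\cap L^\infty$ and the identity $\partial_\mu g=\Gamma_\mu^{\rm T}g+g\Gamma_\mu$ give
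\[
\partial_\mu G=D_\mu^{\rm T}g\Lambda+\Lambda^{\rm T}gD_\mu,\qquad
\partial_\mu\Lambda^{-1}=\Lambda^{-1}\Gamma_\mu-\Lambda^{-1}D_\mu\Lambda^{-1}.
\]
By the first identity, $G$ is Lipschitz. Regard the rows of $\Lambda^{-1}$ as one-forms $\tilde\theta^a$, so that $g=G_{ab}\tilde\theta^a\tilde\theta^b$. Since $\Gamma^a_{\mu\nu}$ is symmetric in $\mu$ and $\nu$, the second identity shows that $d\tilde\theta^a$ is bounded.

The matrix $\eta G$ is $O(\varepsilon)$-close to the identity, so the binomial series defines a Lipschitz matrix $Z=(\eta G)^{1/2}$. All the matrices $\eta(\eta G)^j$ are symmetric. Hence $Z^{\rm T}\eta=\eta Z$, and $Z^{\rm T}\eta Z=G$. The forms $\theta^a=Z^a{}_b\tilde\theta^b$ thus satisfy $g=\eta_{ab}\theta^a\theta^b$, and \eqref{frame} holds if $\varepsilon$ is small. Proposition \ref{frameprop} completes the proof.
\end{proof}

\section{A self-similar profile}\label{profile}

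Put $n=d-1$ and $b=n/2$, and use the null coordinates
\[
v=\frac{t+z^1}{\sqrt2},\qquad s=\frac{t-z^1}{\sqrt2},\qquad x=(z^2,\dots,z^d)\in\R^n .
\]
We look for a metric of Kerr--Schild form,
\begin{equation}\label{KS}
g=-2\,dv\,ds+|dx|^2-H\,dv^2 .
\end{equation}
Its determinant is $-1$, and $\Box_gu=\Box u+\partial_s(H\partial_su)$ with $\Box=-2\partial_v\partial_s+\Delta_x$. Thus $u=\partial_s\Phi$ solves $\Box_gu=0$ whenever
\begin{equation}\label{pot}
\Box\Phi+H\partial_s^2\Phi=0 .
\end{equation}

For $v>0$ we introduce
\[
\tau=-\frac1v,\qquad\sigma=s-\frac{|x|^2}{2v},\qquad\xi=\frac xv,\qquad
Y=e^{-2\tau}\sigma,\qquad X=e^{-\tau}\xi .
\]
The set $\{v>0,\ Y>0\}$ is the open cone $\{t>|\bx|\}$. The passage to $(\tau,\sigma,\xi)$ is a classical conformal transformation \cite{Ba}, and the chain rule gives
\begin{equation}\label{conf}
\Box(v^{-b}\phi)=v^{-b-2}(-2\partial_\tau\partial_\sigma+\Delta_\xi)\phi .
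\end{equation}
For a parameter $N>0$ we make the ansatz
\begin{equation}\label{ansatz}
\Phi=v^{-b}e^{(N-n)\tau}\,\Psi(Y,X),\qquad H=v^{-2}e^{2\tau}\,\cH(Y,X).
\end{equation}
By \eqref{conf}, equation \eqref{pot} becomes
\begin{equation}\label{prof}
\cL\Psi+\cH\Psi_{YY}=0,\qquad
\cL=\Delta_X+2X\cdot\nabla_X\partial_Y+4Y\partial_Y^2-\kappa\partial_Y,
\end{equation}
where $\kappa=2(N-n-2)$. For $Y>0$ the function
\[
\Psi_*=Y^{-b}e^{-N|X|^2/(2Y)}
\]
satisfies $\Delta_X\Psi_*=2N\partial_Y\Psi_*$ and $(2Y\partial_Y+X\cdot\nabla_X)\partial_Y\Psi_*=-(n+2)\partial_Y\Psi_*$. Hence $\cL\Psi_*=0$. This free solution is singular at $(Y,X)=(0,0)$. The next proposition removes the singularity at the price of a compactly supported $\cH$, whatever the value of $N$.

\begin{proposition}\label{profprop}
Let $N>0$. There are $L\ge1$, a function $\Psi\in C^\infty(\R\times\R^n)$, and a function $\cH\in C^{1,1}(\R\times\R^n)$ supported in $D=[-1,2L]\times\{|X|\le2\}$, such that \eqref{prof} holds and
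\begin{enumerate}[\rm a)]
\item $\Psi=0$ for $Y\le0$, and $\Psi=\Psi_*$ on $\{Y>0\}\setminus D$;
\item for each $X$, the function $\Psi_{YY}(\cdot,X)$ has exactly two zeros in $(0,\infty)$;
\item $\cH=0$ for $Y=0$, and $4Y+\cH<0$ for $Y<0$.
\end{enumerate}
If {\rm c)} is not required, $\cH$ can be chosen smooth.
\end{proposition}

We shall define $\cH=-\cL\Psi/\Psi_{YY}$, so $\cL\Psi$ has to vanish wherever $\Psi_{YY}$ does. Suppose that $\Psi_{YY}=0$ on a graph $Y=y(X)$, and let $\varphi(X)$ and $M(X)$ be the values of $\Psi$ and $\Psi_Y$ on it. On the graph we have $\nabla_X\Psi_Y=\nabla M$ and $\nabla_X\Psi=\nabla\varphi-M\nabla y$. Taking the divergence of the second identity, we obtain
\begin{equation}\label{crest}
\cL\Psi\big|_{Y=y}=\cR[y,M,\varphi]:=\Delta\varphi-\dv(M\nabla y)-\nabla M\cdot\nabla y+2X\cdot\nabla M-\kappa M .
\end{equation}
The term $\nabla M\cdot\nabla y$ is not continuous under uniform convergence, and we use it to cancel the rest.

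\begin{lemma}\label{osc}
Let $y_0,M_0,\varphi_0$ be smooth radial functions on $\R^n$ such that $\cR_0=\cR[y_0,M_0,\varphi_0]$ vanishes for $|X|\ge1$, and let $\varepsilon>0$. There are smooth radial functions $y_1,M_1,\varphi_1$, bounded by $\varepsilon$ and vanishing for $|X|\ge2$, with
\[
\cR[y_0+y_1,M_0+M_1,\varphi_0+\varphi_1]=0 .
\]
\end{lemma}

\begin{proof}
Let $0<\delta<1$. Choose a smooth radial function $f$, vanishing near the origin, such that $f-\cR_0$ is supported in $\{|X|\le\delta\}$, has integral zero, and is bounded independently of $\delta$. (Cut off $\cR_0$ at scale $\delta$ and restore its integral with a bump at the same scale.) Choose radial functions $f_1,\chi\in C_0^\infty(\{0<|X|<2\})$ with $\int f_1=1$ and with $\chi=1$ near the supports of $f$ and $f_1$. For $j\in\mathbb N$ and $c\in\R$ put
\[
y_1=j^{-1}\chi\sin(j|X|),\qquad M_1=2j^{-1}(f+cf_1)\sin(j|X|).
\]
The equation to be solved is then $\Delta\varphi_1=\dv V+G$, where
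\begin{align*}
V&=M_1\nabla y_0+(M_0+M_1)\nabla y_1,\\
G&=\nabla M_1\cdot\nabla y_1-\cR_0+\nabla M_1\cdot(\nabla y_0-2X)+\nabla M_0\cdot\nabla y_1+\kappa M_1 .
\end{align*}
Both $V$ and $G$ vanish for $|X|\ge2$ and are affine in $c$, with coefficients bounded uniformly in $j$. As $j\to\infty$, we have $V\to0$ and $G\to f+cf_1-\cR_0$ weak-$*$ in $L^\infty$. In particular $\int G\to c$. For large $j$ we can therefore choose $c=c_j\to0$ so that $\int G=0$.

Let $V_{\rm rad}$ be the radial component of $V$, and define
\[
\varphi_1(X)=-\int_{|X|}^\infty\Big(V_{\rm rad}(r)+r^{1-n}\int_0^rG(h)\,h^{n-1}\,dh\Big)\,dr .
\]
This function solves the equation, so it is smooth. It vanishes for $|X|\ge2$ because $\int G=0$. The outer integrand is bounded uniformly in $j$ and converges weakly. Thus $\varphi_1$ converges uniformly to the same expression with $V=0$ and $G=f-\cR_0$, which is $O(\delta^2)$. It remains to take first $\delta$ small and then $j$ large.
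\end{proof}

\begin{proof}[Proof of Proposition \ref{profprop}]
\emph{Step 1: a first approximation.} Let $\rho(X)$ be smooth, positive, radial and non-decreasing in $|X|$, with $\rho=N|X|^2/2$ for $|X|\ge1$. The function $\Psi_\rho=Y^{-b}e^{-\rho/Y}$, extended by zero to $Y\le0$, is smooth. For $Y>0$,
\begin{equation}\label{secondder}
\partial_Y^2\Psi_\rho=Y^{-4}\big(\rho^2-2(b+1)\rho Y+b(b+1)Y^2\big)\Psi_\rho .
\end{equation}
The bracket has two simple roots $Y=c_\pm\rho$, where $0<c_-<c_+$ depend only on $b$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set
\[
\Psi_0=\chi(Y/L)\Psi_\rho+(1-\chi(Y/L))\Psi_* .
\]
For $|X|\ge1$ we have $\Psi_0=\Psi_\rho=\Psi_*$. For $|X|\le1$ and $Y\ge L$,
\[
\partial_Y^2\Psi_0=Y^{-b-2}\big(b(b+1)+O(1/L)\big).
\]
Fix $L$ so large that this is positive and that $c_+\rho<L$ for $|X|\le2$. Then the zeros of $\partial_Y^2\Psi_0$ in $\{Y>0\}$ are simple and form the two graphs $Y=c_\pm\rho(X)$.

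\emph{Step 2: correction near the graphs.} Fix $\ell>0$ such that the strips $\{|Y-c_\pm\rho|\le2\ell,\ |X|\le2\}$ are disjoint, lie in $\{0<Y<L\}$, and contain no zero of $\partial_Y^3\Psi_0$. Let $y_0$ be one of the functions $c_\pm\rho$, and let $\varphi_0$ and $M_0$ be the values of $\Psi_0$ and $\partial_Y\Psi_0$ on its graph. By \eqref{crest} and $\cL\Psi_*=0$, Lemma \ref{osc} applies. Take $\varepsilon<\ell$ and call the corrected functions $y,M,\varphi$. Add to $\Psi_0$ the function $\chi(|Y-y_0|/\ell)\,\Pi$, where
\[
\Pi=\varphi-\Psi_0(y,X)+\big(M-\partial_Y\Psi_0(y,X)\big)(Y-y)-\tfrac12\partial_Y^2\Psi_0(y,X)(Y-y)^2 .
\]
Doing this for both graphs defines $\Psi$.

The coefficients of $\Pi$ are smooth, are $O(\varepsilon)$, and vanish for $|X|\ge2$. So a) holds, and $\partial_Y^3(\Psi-\Psi_0)=O(\varepsilon)$. For small $\varepsilon$, the function $\Psi_{YY}$ is therefore strictly monotone in $Y$ on each strip. By construction $(\Psi,\Psi_Y,\Psi_{YY})=(\varphi,M,0)$ at $Y=y$. Hence the zeros of $\Psi_{YY}$ in $\{Y>0\}$ are simple and form the two corrected graphs, which proves b). By \eqref{crest}, $\cL\Psi$ vanishes on these graphs. Consequently $\cH=-\cL\Psi/\Psi_{YY}$ is smooth on $\{Y>0\}$, and it vanishes outside $D$.

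\emph{Step 3: extension to $Y\le0$.} Near $Y=0$ we have $\Psi=\Psi_\rho$. The function $Y^4\Psi_\rho^{-1}(\cL-4Y\partial_Y^2)\Psi_\rho$ is a polynomial in $Y$ with smooth coefficients, of the form $-2Y\rho\,X\cdot\nabla\rho+O(Y^2)$. By \eqref{secondder}, $\cH$ is given for small $Y>0$ by a rational function of $Y$ which is regular at $Y=0$ and vanishes for $|X|\ge1$. Moreover,
\[
\cH=Y\cH_1(X)+O(Y^2),\qquad\cH_1=\frac{2X\cdot\nabla\rho}{\rho}-4\ge-4 .
\]
Cutting off this rational function gives a smooth extension to $Y\le0$. To obtain c), we set instead $\cH=Y\cH_1(X)\chi_0(Y)$ for $Y\le0$. Here $\chi_0$ is smooth, $\chi_0(0)=1$, $0\le\chi_0<1$ on $(-\infty,0)$, and $\chi_0=0$ on $(-\infty,-1]$. This extension is $C^{1,1}$, and $4Y+\cH\le4Y(1-\chi_0)<0$ for $Y<0$. In both cases \eqref{prof} holds trivially for $Y\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{second}

We apply Proposition \ref{profprop} with $N=2n+8k+9$. Define $\Phi$ and $H$ by \eqref{ansatz} for $v>0$ and by zero for $v\le0$. Let $g$ be given by \eqref{KS}, and let $u=\partial_s\Phi$.

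Write $\lambda=e^{2/v}$. For $v>0$,
\begin{equation}\label{sx}
s=\lambda^{-1}\big(Y+\tfrac12v|X|^2\big),\qquad x=v\lambda^{-1/2}X .
\end{equation}
The function $H$ vanishes outside the cusp $\cK=\{v>0,\ (Y,X)\in D\}$. On $\cK$ we have $\sqrt2\,t=v+s\ge v-\lambda^{-1}\ge v/2$. So $\cK\subset\{t>0\}$, and $v\le3T_0$ on $\cK\cap\cM$. By \eqref{sx}, the closure of $\cK$ meets $\{v=0\}$ only at $p$. From now on we work in $\cM$, with $T_0\le1/3$ small.

Let $\tilde\partial_v$ be the derivative at fixed $(Y,X)$. Then
\begin{gather*}
\partial_s=\lambda\partial_Y,\qquad\nabla_x=\lambda^{1/2}(v^{-1}\nabla_X-X\partial_Y),\\
\partial_v=\tilde\partial_v+\big(\tfrac12|X|^2-2v^{-2}Y\big)\partial_Y-(v^{-1}+v^{-2})X\cdot\nabla_X .
\end{gather*}
On $\cK$, each derivative of the functions \eqref{ansatz} thus costs at most a factor $C\lambda$, and
\begin{equation}\label{bounds}
|\partial^jH|\le Cv^{-2}\lambda^{j-1}\quad(j\le2),\qquad
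|\partial^j\Phi|\le Cv^{-b}\lambda^{j-(N-n)/2}\quad(j\le k+1).
\end{equation}
We choose $T_0$ so that $|H|\le1/2$ on $\cM$.

\begin{proof}[Proof of {\rm i)}]
Only the modulus of continuity remains to be checked. Let $r=|z-z'|$ be small and put $v_r=2/|\log r|$. If $v\ge v_r$ at both points, then \eqref{bounds} with $j=1$ gives $|H(z)-H(z')|\le Cv_r^{-2}r$. Otherwise $v\le v_r+r$ at both points, and \eqref{bounds} with $j=0$ gives $|H|\le Cv_r^{-2}r$ there.
\end{proof}

\begin{proof}[Proof of {\rm ii)}]
By \eqref{sx}, the section of $\cK$ at fixed $v$ has measure at most $C\lambda^{-1-b}$. Hence \eqref{bounds} implies $\partial H\in L^2$ and $\partial^2H\in L^1$. These are also the distributional derivatives, since almost every line parallel to a coordinate axis avoids $p$. So $g\in H^1_{\rm loc}$ and $R\in L^1$. Both $\Gamma$ and $R$ vanish outside $\overline{\cK}$, and on $\cK$
\[
|\Gamma|\le Cv^{-2},\qquad|R|\le Cv^{-2}\lambda .
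\]
Let $\cC$ be a small ball around $\partial_t$. Its elements are timelike, and $\dot s\ge1/2$ along every curve with tangent in $\cC$. On the part of $\cK$ where $j\le1/v<j+1$ we have $|s|\le Ce^{-2j}$, so such a curve spends a parameter time at most $Ce^{-2j}$ there. The integral in \eqref{curve} is therefore bounded by
\[
C\sum_{j\ge1}\min(a,e^{-2j})\big(j^{2\alpha}+j^{2\beta}e^{2j\beta}\big).
\]
For $\beta<1$ this tends to zero with $a$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of {\rm iv)}]
The function $\Phi$ is smooth for $v>0$. We claim that its derivatives of order $j\le k+1$ tend to zero uniformly in $\cM$ as $v\downarrow0$. On $\cK$ this follows from \eqref{bounds}, and for $Y\le0$ it is trivial. At the remaining points $\Psi=\Psi_*$, which means that
\[
\Phi=Q^{-b}e^{-N\zeta},\qquad Q=vs-\tfrac12|x|^2,\qquad\zeta=\frac sQ\ge\frac1v .
\]
At these points $Y>2L$ or $|X|>2$, so $s\ge v/\lambda$ by \eqref{sx}. It follows that $Q^{-1}=\zeta/s\le\zeta^2e^{2\zeta}\le e^{4\zeta}$. As the part of the cone inside $\cM$ is bounded, we get
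\[
|\partial^j\Phi|\le CQ^{-b-2j}e^{-N\zeta}\le Ce^{(2n+8j-N)\zeta}\le Ce^{-1/v}.
\]
This proves the claim. Thus $\Phi\in C^{k+1}(\cM)$, and \eqref{pot} holds everywhere. In particular $H\partial_su=-\Box\Phi$ is $C^1$, and differentiating \eqref{pot} in $s$ gives $\Box_gu=0$ pointwise. Finally, $u$ vanishes outside the open cone. By Proposition \ref{profprop}\,b) and Rolle's theorem, $\Psi_Y(\cdot,X)$ has at most three positive zeros. Hence $\supp u$ is the whole closed cone.
\end{proof}

Part iii) is the subject of Appendix \ref{causal}.

\appendix

\section{The causal structure of the counterexample}\label{causal}

We prove Theorem \ref{thm2}\,iii). Since $g^{-1}(dt,dt)=-1+H/2\le-3/4$, the function $t$ is a time function and the coordinate speed of light is bounded. So the time slices are Cauchy surfaces.

We use two facts from \cite{CG}. For a continuous metric the sets $I^\pm(q)$ are open. For a locally Lipschitz metric there are no bubbles, and the push-up property holds: $q'\in I^+(q)$ implies $J^+(q')\subset I^+(q)$. The second fact applies on $\cM\setminus\{p\}$.

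\emph{The future of $p$.} The vector $\partial_s$ is future-directed and null, and $g(\cdot,\partial_s)=-dv$. Hence $v$ is non-decreasing along future causal curves. For $v>0$ we have
\[
g=v^2\big(-2\,d\tau\,d\sigma+|d\xi|^2-e^{2\tau}\cH\,d\tau^2\big),
\]
so these curves satisfy
\begin{equation}\label{Ydot}
\dot Y\ge-\tfrac12(4Y+\cH)\,\dot\tau .
\end{equation}
Suppose that a future causal curve from $p$ leaves the closed Minkowski cone. It cannot do so while $v=0$, since $g=\eta$ there. So it contains a point with $v>0$ and $Y=Y_0<0$. By Proposition \ref{profprop}\,c), there is $c>0$ such that $\dot Y\ge c\dot\tau$ wherever $Y\le Y_0/2$. Following the curve backwards, we see that $Y\to-\infty$ as $v\downarrow0$. An initial piece of the curve then avoids $\cK$ and ends outside the cone. This is impossible, because that piece is causal for $\eta$.

Conversely, $H=0$ on the boundary of the cone, so its generators are causal. Every interior point is reached from the boundary along $\partial_s$. Thus $J^+(p)=\{t\ge|\bx|\}$.

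Now take an interior point with $x\ne0$. Follow backwards the curve through it on which $\xi$ is constant and
\[
\frac{dY}{d\tau}=-\tfrac12(4Y+\cH)+Y .
\]
The right-hand side is Lipschitz in $Y$ and vanishes at $Y=0$. So the curve stays in $\{Y>0\}$, where it is timelike. Eventually $|X|=e^{-\tau}|\xi|>2$. From there on, the straight segment to $p$ avoids $\cK$ and is timelike. Hence the point belongs to $I^+(p)$, and $J^+(p)\subset\overline{I^+(p)}$.

\emph{Other points.} Let a future causal curve join $q$ to $q_1$. We must show that $q_1\in\overline{I^+(q)}$ and $q\in\overline{I^-(q_1)}$. This is known if the curve avoids $p$, so assume that it contains $p$. Then $q$ lies in the closed Minkowski past cone of $p$.

If $q\ne p$, let $p_\varepsilon$ be the point $t=\varepsilon$, $\bx=0$. The vector $w=p_\varepsilon-q$ satisfies $\eta(w,w)\le-2\varepsilon|t(q)|$. On the segment from $q$ to $p_\varepsilon$ we have $v\le\varepsilon$, and hence $H=O(\varepsilon^2)$. So $p_\varepsilon\in I^+(q)$ for small $\varepsilon>0$. By openness, every point of $I^+(p)$ lies in $I^+(p_\varepsilon)$ for small $\varepsilon$. Thus $I^+(p)\subset I^+(q)$, which is trivial if $q=p$. In either case $q_1\in J^+(p)\subset\overline{I^+(q)}$.

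Finally, let $q'\in I^-(q)$. Since $g=\eta$ for $t\le0$, the open set $I^+(q')$ contains $p$. If $q_1\ne p$, it also contains a later point of the curve, and push-up in $\{t>0\}$ gives $q_1\in I^+(q')$. Letting $q'\to q$, we obtain $q\in\overline{I^-(q_1)}$. \qed

\section{Computation for a flat metric}\label{flatapp}

We prove Theorem \ref{thm3}, in the null coordinates of Section \ref{profile}. For small $z\ne0$ consider the boost of variable rapidity
\[
F(v,s,x)=(e^{-\vartheta}v,\ e^{\vartheta}s,\ x),\qquad e^{\vartheta}=\log(1/|z|),
\]
and the metric
\[
g=F^*\eta=-2(dv-v\,d\vartheta)(ds+s\,d\vartheta)+|dx|^2 .
\]
Since $|z||d\vartheta|\to0$, the metric extends continuously with $g(0)=\eta$. It is flat away from $0$, and $|\partial^jg|\le C|z|^{-j}$ for $j\le2$. As $1+d\ge3$, it belongs to $H^1\cap W^{2,1}$ near $0$, so $R=0$ as a distribution. For $\alpha<1$ the integral of $|\Gamma|^\alpha$ over a segment of length $a$ is at most $Ca^{1-\alpha}$. Thus H$(\alpha,\beta)$ holds.

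For $\omega>0$ consider Bateman's solutions
\[
W_\omega=(v-\mathrm i)^{-b}\Big(\omega s-\frac{\omega|x|^2}{2(v-\mathrm i)}-\mathrm i\Big)^{-d}.
\]
They are smooth, because the imaginary part of the last bracket is at most $-1$. They satisfy $\Box W_\omega=0$ by \eqref{conf} with $v$ replaced by $v-\mathrm i$. Hence $u_\omega=W_\omega\circ F$ solves $\Box_gu_\omega=0$ for $t<0$. The metric is smooth there, so every finite energy solution with the same data on $S_{-T}$ agrees with $u_\omega$ for $t<0$.

Fix $t\in[-T,0)$. On $S_t$ we have $|u_\omega|+\omega^{-1}|\partial u_\omega|\le C_t(1+\omega|s|+\omega|x|^2)^{-d}$ for $\omega\ge1$. Let $\vartheta_t$ and $v_t$ be the values of $\vartheta$ and $e^{-\vartheta}v$ at the point of $S_t$ with $s=0$, $x=0$. Substitute $Y=\omega e^{\vartheta_t}s$ and $X=\sqrt\omega\,x$. By dominated convergence, as $\omega\to\infty$,
\[
\omega^{b-1}\int_{S_t}\big(|u_\omega|^2+|\partial u_\omega|^2\big)\,d\bx\longrightarrow
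\frac{\sqrt2\,d^2e^{\vartheta_t}}{(1+v_t^2)^{b}}\iint\Big|Y-\frac{|X|^2}{2(v_t-\mathrm i)}-\mathrm i\Big|^{-2d-2}dY\,dX .
\]
After translating $Y$ and rescaling $X$ by $(1+v_t^2)^{1/2}$, the right-hand side becomes $c\,e^{\vartheta_t}$, with $c>0$ depending only on $d$. Since $e^{\vartheta_t}=\log\big(1/(\sqrt2|t|)\big)\to\infty$ as $t\uparrow0$, no constant in \eqref{energy} is possible. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{corapp}

Let $\check u$ be the time reflection of the solution in Theorem \ref{thm2}. It is supported in $\{t\le-|\bx|\}$, so it is admissible in \eqref{weak}. Suppose that $\phi$ is a finite energy solution for $\check g$ with data $(0,u_1)$ and $f=0$. Then
\[
\int_{S_{-T}}u_1\check u\,d\bx=\int_{\Omega_T}\check A^{\mu\nu}\partial_\mu\phi\,\partial_\nu\check u\,dz=0,
\]
because the vector field $\check A^{\mu\nu}\partial_\nu\check u$ is $C^1$ and divergence free, and $\phi$ has zero trace on $S_{-T}$. By Proposition \ref{profprop}\,a), $\check u$ is given by the explicit free solution near those points of the light cone which lie outside the reflected cusp, so it does not vanish identically on $S_{-T}$. Any $u_1\in C_0^\infty(S_{-T})$ with $\int u_1\check u\ne0$ proves Corollary \ref{cor1}.

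For Corollary \ref{cor2} we use a device of Golovkin for quadratic equations, in the form described by Dolce and Mescolini \cite{DM}. Repeat the construction of Section \ref{second} with a smooth $\cH$ and with $k=d+5$. Property c) was used only in Appendix \ref{causal}, so the estimates remain valid, and the first bound in \eqref{bounds} now holds for all $j$. The function $W=\partial_s^2\Phi$ belongs to $C^{k-1}$, and its support is the closed cone. By \eqref{pot} it satisfies $\Box W+\partial_s^2(HW)=0$. Therefore $U_\pm=H\pm W$ both solve \eqref{quasi}, with
\[
f=f_0+\tfrac12\partial_s^2(W^2),\qquad f_0=\Box H+\tfrac12\partial_s^2(H^2).
\]
The terms containing $W$ have the required regularity. It remains to consider $H$ and $f_0$, and we may assume $r\ge1$.

By \eqref{conf} and \eqref{ansatz},
\[
f_0=v^{-4}F_1(Y,X)+v^{-3}F_2(Y,X)
\]
with smooth $F_1,F_2$ supported in $D$. This identity also holds in distributions across $p$, since $H\in W^{2,1}\cap H^1\cap L^\infty$. Hence $|\partial^jf_0|\le C_jv^{-4}\lambda^j$. On the section of $\cK$ at a fixed time $t>0$ we have $v=\sqrt2\,t+O(\lambda^{-1})$. So $\lambda$ is comparable to $\lambda_t=e^{\sqrt2/t}$ there, and by \eqref{sx} the section has measure at most $C\lambda_t^{-(d+1)/2}$. Interpolation between integer orders gives
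\[
\|H(t)\|_{H^r}+\|\partial_tH(t)\|_{H^{r-1}}+\|f_0(t)\|_{H^{r-1}}\le Ct^{-4}\lambda_t^{\,r-(d+5)/4}.
\]
For $r<(d+5)/4$ this tends to zero as $t\downarrow0$. For $t>0$ both functions are smooth with spatially compact support. This proves the asserted continuity in time. \qed

\end{document}
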